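\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hypothesis}[2]{\begin{itemize}\item[\textrm{(#1)}] #2\end{itemize}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quasi-periodic quantum systems with weak noise]{Quasi-Periodic Quantum Systems with Weak Noise: Critical Diffusion and the Anomalous Drude Formula}
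\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the phase-averaged diffusion constant $D(\lambda)$ of a lattice particle in an ergodic potential, as the strength $\lambda$ of an additional Markovian potential tends to zero. For the almost Mathieu operator with almost any frequency, $D(\lambda)$ is asymptotic to a multiple of $\lambda^{-2}$ below the critical coupling and of $\lambda^2$ above it, as conjectured by Schenker, Tilocco and Zhang. At the critical coupling $D(\lambda)=\lambda^{o(1)}$, and $D(\lambda)$ stays between two positive constants if the frequency is of bounded type. In that case, and for all Sturmian potentials of bounded type, we prove the anomalous Drude formula: $D(\lambda)$ is comparable to $\lambda^2$ times the noiseless mean square displacement on the time scale $\lambda^{-2}$. An example shows that this formula fails for general ergodic potentials.
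\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a static potential may move ballistically, stay localized, or spread at an intermediate rate, as it does in quasicrystals. When a potential that fluctuates in time is added, phase coherence is lost and the motion is expected to become diffusive in all three cases. The static potential should then show in the way the diffusion constant $D(\lambda)$ depends on the strength $\lambda$ of the noise. We consider this question under the following conventions:
\begin{itemize}
\item The static potential is bounded and ergodic.
\item The noise is driven by a stationary Markov process with a spectral gap.
\item Moments of the position are averaged over both the noise and the phase of the static potential.
\end{itemize}

There is a simple prediction. Coherence lasts for a time of order $\lambda^{-2}$, so the particle should perform a random walk whose steps take that long. If $M(t)$ is the mean square displacement without noise, this gives
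\begin{equation}\label{drude}
D(\lambda)\asymp\lambda^2M(\lambda^{-2}).
\end{equation}
In the theory of quasicrystals, \eqref{drude} is known as the \emph{anomalous Drude formula}; see \cite{May,SB}, and \cite{LGL} for numerical work on dephased quasi-periodic chains. Schulz-Baldes and Bellissard \cite{SB} established its analogue for the conductivity within the relaxation time approximation, where the current correlation is simply multiplied by a decaying exponential. A fluctuating potential acts differently. It does not damp the density, so the random walk takes place in an inhomogeneous medium and can be held up by bottlenecks.

For fluctuating potentials, the known results concern the two extremes. Using a formula of Pillet \cite{Pil}, Kang and Schenker \cite{KS} proved that $D(\lambda)\sim C\lambda^{-2}$ when there is no static potential. Schenker \cite{Sch} obtained $D(\lambda)\sim C\lambda^2$ for localized random potentials, under a hypothesis which excludes almost periodic ones. Schenker, Tilocco and Zhang \cite{STZ} treated periodic potentials. They conjectured that the two laws hold whenever the noiseless motion is ballistic or localized, respectively, and in particular for the almost Mathieu potential $2g\cos2\pi(\theta+x\alpha)$ with $|g|<1$ and $|g|>1$ \cite[Conjectures 1.3 and 1.5]{STZ}. They also predicted the order $\lambda^{2-2\rho}$ when the transport exponent is $\rho$ \cite[Remark 1.4]{STZ}, in agreement with \eqref{drude}. We know of no earlier proof of this in an intermediate case. For $|g|=1$ and no noise, Li and You \cite{LY} have recently shown that $\rho=1$ for almost every $\alpha$.

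This article has three aims:
\begin{itemize}
\item To prove the two extreme laws for all ergodic potentials (Theorem \ref{vanhove}), and hence for the non-critical almost Mathieu operator (Theorem \ref{noncrit}).
\item To prove \eqref{drude} for Sturmian potentials of bounded type, such as the Fibonacci chain, at every coupling (Theorem \ref{sturm}), and to show that it is false in general (Proposition \ref{counter}).
\item To treat the critical almost Mathieu operator. This is our main result: $D(\lambda)\asymp1$ for $\alpha$ of bounded type (Theorem \ref{bounded}), and $D(\lambda)=\lambda^{o(1)}$ for almost every $\alpha$ (Theorem \ref{typical}).
\end{itemize}
The conjectures in \cite{STZ} also assert diffusion for a fixed, unaveraged potential. We do not address that part of them.

\section{Mathematical setup}

Let $(T^x)_{x\in\Z^d}$ be an ergodic action on a probability space $\Theta$, let $u:\Theta\to\R$ be bounded, and put
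\[
(H_\theta\psi)(x)=\sum_{|y-x|=1}\psi(y)+u(T^x\theta)\psi(x),\qquad\psi\in\ell^2(\Z^d).
\]
Discarding a null set, we assume that all the $H_\theta$ have the same spectrum $\Sigma$.

Let $\Omega$ be a second probability space with a measure preserving action, also written $T^x$. Let $\omega_t$ be a measurable stationary Markov process on $\Omega$, independent of $\theta$, whose law is invariant under this action. We suppose that $e^{-tB}f(\omega)=\E(f(\omega_0)\mid\omega_t=\omega)$ is a strongly continuous semigroup on $L^2(\Omega)$. The noise is $V_\omega(x)=v(T^x\omega)$, with $v$ real, bounded and of mean zero. As in \cite{KS,Sch,STZ}, we always assume:
\hypothesis{H1}{There is $b>0$ such that $\re\ip f{Bf}\ge b\norm f^2$ for all $f$ of mean zero in the domain of $B$.}
\hypothesis{H2}{$\inf_{x\ne0}\norm{B^{-1}(v\circ T^x-v)}>0$.}
Both hold if the $V_{\omega_t}(x)$ are independent signs which flip at Poisson times.

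Let $U(t)$ be the propagator of $H_\theta+\lambda V_{\omega_t}$, and let $X$ be one coordinate of the position. Define
\[
m_\lambda(t)=\E\norm{XU(t)\delta_0}^2,\quad D(\lambda)=\lim_{t\to\infty}\frac{m_\lambda(t)}t,\quad M(t)=\frac1t\int_0^\infty e^{-s/t}m_0(s)\,ds.
\]
The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on the potential and on the noise process, but not on $\lambda$, energies or length scales.

A matrix is \emph{covariant} if $A_{T^a\theta}(x,y)=A_\theta(x+a,y+a)$. Let $\cK$ be the Hilbert space of covariant matrices with norm $\norm A_2^2=\E\sum_x|A(x,0)|^2$. Left and right multiplication by a bounded covariant operator are bounded on $\cK$ by its operator norm. In particular, $K=[H,\cdot]$ is bounded and self-adjoint. Let $\Pi$ be the projection onto diagonal matrices, $Q=1-\Pi$, and
\[
\cN=\{A\in\cK:\ \Pi A=\Pi KA=0\}.
\]
We write $K_\cN$ for the compression of $K$ to $\cN$. Since $[u,A]$ has zero diagonal, $\cN$ does not depend on $u$. It contains the velocity $J=i[H,X]$, which commutes with the hopping term.

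\begin{proposition}\label{formula}
There is an analytic family $\Gamma_\lambda$, $\lambda\in\R$, of bounded operators on $\cN$, with $\re\Gamma_\lambda\ge c>0$ locally uniformly in $\lambda$, such that for $\lambda>0$ the limit $D(\lambda)$ exists and
\begin{equation}\label{D}
D(\lambda)=2\ip J{W_\lambda}=2\lambda^2\re\ip{W_\lambda}{\Gamma_\lambda W_\lambda}>0,\qquad W_\lambda=(iK_\cN+\lambda^2\Gamma_\lambda)^{-1}J.
\end{equation}
If $u$ is replaced by $gu$, then $D$ is real analytic in $(g,\lambda)\in\R\times(0,\infty)$.
\end{proposition}
\begin{proof}
We eliminate the noise by a Schur complement, following \cite{KS,Sch}. Define $\widehat\cK$ like $\cK$, over $\Theta\times\Omega$, and let $P:\widehat\cK\to\cK$ be the average over $\Omega$. Put $\cV=[V,\cdot]$ and $\cL=iK+i\lambda\cV+B$. Pillet's formula \cite{Pil}, which follows from the Dyson series and the Markov property, says that $\E(U(t)JU(t)^*\mid\theta,\omega_t)=e^{-t\cL}J$. Now
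\begin{equation}\label{mint}
m_\lambda(t)=\Bigl\|\int_0^tU(s)^*JU(s)\,ds\Bigr\|_2^2,
\end{equation}
where the norm includes the average over paths. By stationarity,
\begin{equation}\label{abel}
\eps^2\int_0^\infty e^{-\eps t}m_\lambda(t)\,dt=2\ip J{(\eps+\cL)^{-1}J}.
\end{equation}
The projection $P$ commutes with $K$, and $P\cV P=BP=PB=0$. Hence the compression of $(\eps+\cL)^{-1}$ to $\cK$ is $(\eps+iK+\lambda^2\Gamma_{\lambda,\eps})^{-1}$, where
\[
\Gamma_{\lambda,\eps}=P\cV(\eps+B+iK+i\lambda P^\perp\cV P^\perp)^{-1}\cV P.
\]
The inverse is taken on the range of $P^\perp$. By (H1) it is analytic in $(g,\lambda,\eps)$, up to and including $\eps=0$.

Since $\cV\Pi=0$, we have $\Gamma_{\lambda,\eps}=Q\Gamma_{\lambda,\eps}Q$. Given $A\in\cK$, let $Y$ be the image of $\cV A$ under the inverse above. Then $\re\ip A{\Gamma_{\lambda,\eps}A}\ge b\norm Y_2^2$. On the other hand, $B^{-1}\cV A$ is the image of $Y$ under a bounded operator, so (H2) gives $\norm{QA}_2\lesssim\norm{B^{-1}\cV A}_2\lesssim\norm Y_2$. Thus $\re\Gamma_{\lambda,\eps}\ge cQ$ for bounded $\lambda$ and $\eps\ge0$. We let $\Gamma_\lambda$ be the compression of $\Gamma_{\lambda,0}$ to $\cN$.

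As $\Pi K\Pi=0$, a second Schur complement shows that \eqref{abel} equals $2\ip J{W^\eps}$, where $W^\eps=QW^\eps$ solves
\[
(\eps+iQKQ+\lambda^2\Gamma_{\lambda,\eps}+\eps^{-1}QK\Pi KQ)W^\eps=J.
\]
It follows that $c\lambda^2\norm{W^\eps}_2^2+\eps^{-1}\norm{\Pi KW^\eps}_2^2\le\norm J_2\norm{W^\eps}_2$. So $W^\eps$ is bounded as $\eps\to0$, and its weak limit points lie in $\cN$. Testing the equation against $\cN$ identifies them with $W_\lambda$.

Karamata's theorem now gives $\int_0^tm_\lambda\sim\ip J{W_\lambda}t^2$. By \eqref{mint} and stationarity,
\[
\bigl|m_\lambda(t+s)^{1/2}-m_\lambda(t)^{1/2}\bigr|\le m_\lambda(s)^{1/2}.
\]
Therefore $m_\lambda(t)\le\frac4t\int_0^tm_\lambda=O(t)$, and $m_\lambda(t)/t$ is slowly oscillating. Hence it converges to $2\ip J{W_\lambda}$. The remaining claims follow from this expression.
\end{proof}

\section{Van Hove limit}

Formula \eqref{D} involves the generator of a fast isometric motion, perturbed by a dissipation of order $\lambda^2$. We first show that the precise form of the dissipation only affects constants. Then we compute the limit in the two cases where it can be obtained by averaging.

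\subsection{A preliminary result}

Call \emph{corrected coordinate} a function of the form $\varphi(x)=X(x)+f(T^x\theta)$, with $f:\Theta\to\C$ bounded. For $\gamma>0$, put
\begin{equation}\label{var}
D_*(\gamma)=\inf_\varphi\ \gamma^2\int_0^\infty e^{-\gamma t}\,\E\sum_x|\varphi(x)-\varphi(0)|^2|e^{-itH}(x,0)|^2\,dt,
\end{equation}
where the infimum is over corrected coordinates. This has the form of the usual variational formula for a reversible random walk in a random environment.

\begin{theorem}\label{compare}
For $0<\lambda\le1$ we have $D(\lambda)\asymp D_*(\lambda^2)\le\lambda^2M(\lambda^{-2})$.
\end{theorem}
\begin{proof}
The last inequality is the choice $f=0$. Let $\gamma=\lambda^2$ and $W_*=(iK_\cN+\gamma)^{-1}J$. The identities
\[
(iK_\cN+\gamma)(W_\lambda-W_*)=\gamma(1-\Gamma_\lambda)W_\lambda,\qquad(iK_\cN+\gamma\Gamma_\lambda)(W_\lambda-W_*)=\gamma(1-\Gamma_\lambda)W_*
\]
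show that $\norm{W_\lambda}_2\asymp\norm{W_*}_2$. By \eqref{D}, it suffices to prove that
\begin{equation}\label{Dstar}
D_*(\gamma)=2\gamma\norm{W_*}_2^2=2\gamma\ip J{(\gamma^2+K_\cN^2)^{-1}J}.
\end{equation}

Transposition is a unitary involution of $\cK$ which commutes with $\Pi$ and anticommutes with $K$. Let $\cK_-$ and $\cN_-$ consist of the antisymmetric elements of $\cK$ and $\cN$; note that $J\in\cN_-$. Antisymmetric matrices have zero diagonal. So if $A\in\cN_-$, then $KA\in\cN$ and $K_\cN A=KA$. For the same reason, $\cK_-\ominus\cN_-$ is the closure of the range of $K\Pi$. With $S=\gamma+K^2/\gamma$, we obtain
\[
\gamma\ip J{(\gamma^2+K_\cN^2)^{-1}J}=\sup_{A\in\cN_-}\bigl(2\re\ip JA-\ip A{SA}\bigr)=\inf_{Y\in J+\cK_-\ominus\cN_-}\ip Y{S^{-1}Y}.
\]
Indeed, the last two expressions are both the squared norm of the projection of $S^{-1/2}J$ onto $S^{1/2}\cN_-$. By density we may take $Y=i[H,\varphi]$, with $\varphi$ a corrected coordinate. Finally, the spectral theorem gives
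\[
2\ip Y{S^{-1}Y}=\gamma^2\int_0^\infty e^{-\gamma t}\Bigl\|\int_0^te^{isK}Y\,ds\Bigr\|_2^2dt,
\]
and the inner integral is $e^{itH}\varphi e^{-itH}-\varphi$. This is the functional in \eqref{var}.
\end{proof}

\begin{remark}
By \eqref{Dstar} and the proof of Proposition \ref{formula}, $D_*(\gamma)$ is the diffusion constant for the generator $iK+\gamma Q$. Our results therefore also apply to dephasing by white noise, that is, to the model of Haken and Strobl \cite{HS}.
\end{remark}

\subsection{The ballistic and localized regimes}

By \eqref{mint}, $m_0(t)/t^2$ converges to the squared norm of the projection of $J$ onto $\ker K$.

\begin{theorem}\label{vanhove}
As $\lambda\to0$, the quantity $\lambda^2D(\lambda)$ has a finite limit, which is positive if and only if $\lim m_0(t)/t^2>0$. If $m_0$ is bounded, then $\lambda^{-2}D(\lambda)$ has a finite and positive limit.
\end{theorem}
\begin{proof}
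Let $P_0$ be the projection of $\cN$ onto $\ker K_\cN$. We claim that
\begin{equation}\label{average}
(\Gamma_\lambda+i\lambda^{-2}K_\cN)^{-1}\longrightarrow(P_0\Gamma_0P_0)^{-1}P_0\quad\text{strongly};
\end{equation}
this is a resolvent form of the averaging principle of Davies \cite{Dav}. Let $Y_\lambda$ and $Y_0$ be the images of $A\in\cN$ under the two sides. Then $Y_\lambda$ is bounded, $K_\cN Y_\lambda\to0$ and $P_0\Gamma_\lambda Y_\lambda=P_0A$. Hence $Y_\lambda\to Y_0$ weakly. Moreover,
\[
\re\ip{Y_\lambda}{\Gamma_\lambda Y_\lambda}=\re\ip{Y_\lambda}A\longrightarrow\re\ip{Y_0}A=\re\ip{Y_0}{\Gamma_0Y_0},
\]
so the convergence is strong, because $\re\Gamma_0\ge c$.

It follows that $\lambda^2D(\lambda)\to2\re\ip{P_0J}{(P_0\Gamma_0P_0)^{-1}P_0J}\asymp\norm{P_0J}_2^2$. By the previous proof, $\ker K$ and $\ker K_\cN$ have the same antisymmetric elements. Thus $\norm{P_0J}_2^2=\lim m_0(t)/t^2$.

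If $m_0$ is bounded, then $D_*(\gamma)\lesssim\gamma$, and \eqref{Dstar} shows that $J=iK_\cN A$ for some $A\in\cN$. By \eqref{average},
\[
W_\lambda=A-(\Gamma_\lambda+i\lambda^{-2}K_\cN)^{-1}\Gamma_\lambda A
\]
converges to a vector $W_0$ with $iK_\cN W_0=J$. So $\lambda^{-2}D(\lambda)\to2\re\ip{W_0}{\Gamma_0W_0}>0$.
\end{proof}

\section{Anomalous Drude formula}

From now on $d=1$. We write $z=E+i\eta$ with $\eta>0$, and $G=G_z=(H-z)^{-1}$. Let $\Sigma_\eta$ be the $\eta$-neighbourhood of $\Sigma$ in $\R$. Let $\mu$ be the density of states and $L(z)=\int\log|z-x|\,d\mu(x)\ge0$ the Lyapunov exponent.

\subsection{On the Green function in dimension one}

Put
\[
\cE_z(\varphi)=\E\sum_x|\varphi(x)-\varphi(0)|^2|G_z(x,0)|^2=\norm{G_z[H,\varphi]G_z}_2^2.
\]
Plancherel's theorem gives
\begin{equation}\label{planch}
D_*(2\eta)=\frac{2\eta^2}\pi\inf_\varphi\int_\R\cE_{E+i\eta}(\varphi)\,dE,\qquad M\Bigl(\frac1{2\eta}\Bigr)=\frac\eta\pi\int_\R\cE_{E+i\eta}(X)\,dE.
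\end{equation}
Only energies in the spectrum need to be considered, since
\begin{equation}\label{local}
\cE_{E'+i\eta}(\varphi)\le16\,\cE_{E+i\eta}(\varphi)\ \text{ if }|E-E'|\le\eta,\qquad\int_\R\cE_{E+i\eta}(\varphi)\,dE\lesssim\int_{\Sigma_\eta}\cE_{E+i\eta}(\varphi)\,dE.
\end{equation}
The first bound is the resolvent identity. For the second, note that $\cE_z(\varphi)$ is the integral of $|E_1-z|^{-2}|E_2-z|^{-2}$ against a positive measure on $\Sigma\times\Sigma$. The integral of this function over $E$ is $2\pi\eta^{-1}((E_1-E_2)^2+4\eta^2)^{-1}$, and a fixed fraction of it comes from $|E-E_1|<\eta$.

Let $\psi_\pm$ be solutions of $H\psi=z\psi$ which are square summable at $\pm\infty$ and have Wronskian one. For $I\subset\Z$, put $w_\pm(I)=\sum_{x\in I}|\psi_\pm(x)|^2$. For $x\le y$ we have $|G(x,y)|=|\psi_-(x)\psi_+(y)|$, and we define
\[
\tau(x,y)=\eta\norm{1_{(-\infty,x]}G1_{(y,\infty)}}=\eta\,w_-((-\infty,x])^{1/2}w_+((y,\infty))^{1/2}\le1.
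\]
This increases with $x$ and decreases with $y$. Write $|x|$ as the number of bonds between $0$ and $x$, and $x^2$ as the number of pairs of such bonds. Stationarity then gives
\begin{equation}\label{moments}
\eta^2\,\E\sum_x|x||G(x,0)|^2=2\,\E\,\tau(0,0)^2,\qquad\eta^2\cE_z(X)\asymp\sum_{y\ge0}\E\,\tau(0,y)^2.
\end{equation}
The ratios $\tau(0,y)/\tau(0,y+1)\ge1$ form a stationary sequence, and $\psi_+$ decays at the rate $L(z)$. So, by the ergodic theorem,
\begin{equation}\label{lyap}
\E\log\frac{\tau(0,0)}{\tau(0,y)}=yL(z).
\end{equation}

For any $z\in\C$, let $S_z(x,\cdot)$ be the solution with $S_z(x,x)=0$ and $S_z(x,x+1)=1$. For an interval $I\subset\Z$ with $|I|\ge2$ points, define
\[
\Delta_{z,\theta}(I)^2=\sum_{x<y\text{ in }I}|S_z(x,y)|^2,\qquad\Delta_z(n)=\sup_\theta\Delta_{z,\theta}([1,n]).
\]
By Lagrange's identity, $\Delta_{z,\theta}(I)^2$ is the determinant of the form $\psi\mapsto\norm\psi_{\ell^2(I)}^2$ on the space of solutions, in any basis of Wronskian one. We call it the \emph{Gram form} of $I$. For $E\in\Sigma$ and small $\eta$, let
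\[
n(E,\eta)=\max\{n:\ \eta\Delta_E(n)\le1/2\}.
\]
This is a uniform version of the length scale of Jitomirskaya and Last \cite{JL}. Since $n-1\le\Delta_E(n)^2\le C^n$, it is at most $\eta^{-2}$, and it tends to infinity as $\eta\to0$, uniformly in $E$.

\begin{lemma}\label{perturb}
If $z,z'\in\C$ and $|z-z'|\Delta_{z',\theta}(I)\le1/2$, then $\Delta_{z,\theta}(I)$ and $\Delta_{z',\theta}(I)$ differ by a factor of at most $4$.
\end{lemma}
\begin{proof}
Let $\psi,\psi'$ be solutions at $z,z'$ which agree at the first two points of $I$. Then
\[
\psi(y)-\psi'(y)=(z-z')\sum_{\min I<x<y}S_{z'}(x,y)\psi(x),
\]
so $\norm{\psi-\psi'}_{\ell^2(I)}\le\frac12\norm\psi_{\ell^2(I)}$. Each Gram form is therefore at most $4$ times the other.
\end{proof}

The next lemma is the one that excludes bottlenecks.

\begin{lemma}\label{blocks}
Let $z=E+i\eta$, $\ell\ge2$ and $0<\delta\le1/2$. Suppose that $\eta\Delta_{E,\theta}(I)\ge\delta$ for all $\theta$ whenever $|I|=\ell$.
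\begin{enumerate}
\item For such $I$ we have $w_-(I)w_+(I)\ge(\delta/4\eta)^2$. Moreover,
\[
\tau(x,y+\ell)\le(1+\delta^2/16)^{-1/2}\tau(x,y).
\]
\item If also $\eta\Delta_E(3\ell)\le1/2$, then $\tau(x,y+\ell)\ge c\delta\,\tau(x,y)$, and $\eta^2\cE_z(\varphi)\ge c\delta^4\ell$ for every corrected coordinate. Here $c$ is absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{perturb}, $\eta\Delta_{z,\theta}(I)\ge\delta/4$. The first claim follows, as the Gram determinant is at most $w_-(I)w_+(I)$. Take $I=(y,y+\ell]$. Since $\tau(y+\ell,y+\ell)\le1$, we have $w_-(I)w_+((y+\ell,\infty))\le\eta^{-2}$. Hence $w_+(I)\ge\frac{\delta^2}{16}w_+((y+\ell,\infty))$, which is the second claim.

(2) Let $I_0,I_1,I_2$ be consecutive intervals of $\ell$ points. By Lemma \ref{perturb}, their union has $\eta\Delta_{z,\theta}\le2$. The Gram form of $I_j$ is dominated by that of the union, and the ratio of their determinants is at least $(\delta/8)^2$. So the former is at least $(\delta/8)^2$ times the latter. In particular $w_+(I_j)\ge(\delta/8)^2w_+(I_i)$ for all $i,j$. This gives the bound on $\tau$, and also $w_-(I_i)w_+(I_2)\ge c\delta^4\eta^{-2}$.

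For $i=0,1$, let $\varphi_i$ be the mean of $\varphi$ on $I_i$ with weights $|\psi_-|^2$. Let $\varphi_2$ be its mean on $I_2$ with weights $|\psi_+|^2$. By stationarity and Jensen's inequality,
\[
\ell\,\cE_z(\varphi)\ge\E\sum_{i=0,1}w_-(I_i)w_+(I_2)|\varphi_i-\varphi_2|^2\ge c\delta^4\eta^{-2}\,\E|\varphi_1-\varphi_0|^2.
\]
Finally, $\E(\varphi_1-\varphi_0)=\ell$, again by stationarity.
\end{proof}

\begin{theorem}\label{doubling}
Suppose that
\hypothesis{H3}{There is $C$ such that $\Delta_E(2|I|)\le C\Delta_{E,\theta}(I)$ for all $E\in\Sigma$, all $\theta$ and all $I$ with $|I|\ge2$.}
Then, for small $\lambda$ and $\eta=\lambda^2/2$,
\[
D(\lambda)\asymp\lambda^2M(\lambda^{-2})\asymp\int_{\Sigma_\eta}\frac{dE}{L(E+i\eta)}.
\]
Moreover, $1/L(E+i\eta)\asymp n(E,\eta)$ for $E\in\Sigma$.
\end{theorem}
\begin{proof}
Let $E\in\Sigma$, $n=n(E,\eta)$ and $\ell=\lfloor n/3\rfloor$. Since $\eta\Delta_E(n+1)>1/2$, repeated use of (H3) shows that both parts of Lemma \ref{blocks} apply with $\delta\asymp1$. Together with \eqref{moments} and \eqref{lyap}, they give
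\[
\eta^2\inf_\varphi\cE_z(\varphi)\asymp\eta^2\cE_z(X)\asymp n\asymp1/L(z).
\]
By \eqref{local} and Harnack's inequality, the comparisons with $1/L(z)$ extend to $E\in\Sigma_\eta$. Now use \eqref{planch}, \eqref{local} and Theorem \ref{compare}.
\end{proof}

\subsection{Application to Sturmian potentials}

Here $\Theta=\R/\Z$ and $T\theta=\theta+\alpha$, where $\alpha\in(0,1)$ is irrational, with partial quotients $a_k$ and denominators $q_k$. It is of \emph{bounded type} if the $a_k$ are bounded.

\begin{theorem}\label{sturm}
Let $u=g1_{[1-\alpha,1)}$, with $g\ne0$ and $\alpha$ of bounded type. Then (H3) holds. Consequently, $D(\lambda)\asymp\lambda^2M(\lambda^{-2})$ for small $\lambda$.
\end{theorem}
\begin{proof}
We use two facts from \cite{BIST}; see also \cite{DKL}. First, define words by
\[
s_{-1}=1,\quad s_0=0,\quad s_1=s_0^{a_1-1}s_{-1},\quad s_{k+1}=s_k^{a_{k+1}}s_{k-1}\quad(k\ge1),
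\]
so that $|s_k|=q_k$. Every finite piece of the sequence $u(T^x\theta)/g$ occurs in $s_k$ for all large $k$. Second, let $M_k\in SL_2(\R)$ be the transfer matrix across $s_k$. The traces of $M_k$ and $M_kM_{k-1}$ are bounded uniformly in $k$ and $E\in\Sigma$.

Let $Z=M_kM_{k-1}-M_{k-1}M_k$. The recursion preserves $\det Z$, which equals $-g^2$ for $k=0$. After a real change of basis with determinant $\pm1$, we thus have $Z=\operatorname{diag}(g,-g)$. Since $\tr ZM_k=\tr ZM_{k-1}=0$,
\[
M_k=\begin{pmatrix}x&p\\p'&x\end{pmatrix},\qquad M_{k-1}=\begin{pmatrix}y&r\\r'&y\end{pmatrix}.
\]
The traces and determinants bound $x$, $y$, $pp'$, $rr'$ and $pr'+p'r$, while $pr'-p'r=g$. So $\max(|p|,|r|)\max(|p'|,|r'|)$ is bounded and nonzero. After a further diagonal change of basis, $M_k$ and $M_{k-1}$ are bounded uniformly in $k$ and $E$.

In this basis, let $F_w$ be the Gram form of a word $w$, as a function of the initial data. It satisfies $F_{ww'}=F_w+F_{w'}\circ M_w$. For $k\ge1$, write $\mathsf A=s_k$, $\mathsf B=s_{k-1}$ and $t=\tr F_{\mathsf A}+\tr F_{\mathsf B}$. A product of boundedly many letters $\mathsf A,\mathsf B$ has $F_w\lesssim t$. We claim that the least eigenvalue of $F_{s_{k+4}}$ is $\gtrsim t$.

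There are finitely many possible spellings of $s_{k+4}$ in these letters. Each contains $s_{k+1}s_{k+1}$ and $s_{k+1}s_ks_{k+1}$. Hence, with $a=a_{k+1}$, it contains
\[
\mathsf{AA},\quad\mathsf{ABA},\quad\mathsf{BA}^a\mathsf B,\quad\mathsf{BA}^{a+1}\mathsf B.
\]
If the claim were false, compactness would provide $M_{\mathsf A},M_{\mathsf B}\in SL_2(\R)$ with invertible commutator, nonnegative forms $F_{\mathsf A},F_{\mathsf B}$, not both zero, and a nonzero null vector for the form of one such spelling. Transport this vector along the word. If $F_{\mathsf A}\ne0$, its kernel is a line, and this line is invariant under $M_{\mathsf A}$ and $M_{\mathsf B}M_{\mathsf A}$. If $F_{\mathsf B}\ne0$, its kernel is a line invariant under $M_{\mathsf A}^aM_{\mathsf B}$ and $M_{\mathsf A}^{a+1}M_{\mathsf B}$. In both cases $M_{\mathsf A}$ and $M_{\mathsf B}$ have a common eigenvector, which is a contradiction.

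Hypothesis (H3) is trivial for short intervals. For a long interval $I$, take the largest $k$ with $2q_{k+5}\le|I|$. The word seen on $I$ contains a whole block $s_{k+5}$ or $s_{k+4}$, so $\Delta_{E,\theta}(I)\gtrsim t$. Since $|I|\lesssim q_{k-1}$, any piece of length $2|I|$ lies in a product of boundedly many letters. Thus $\Delta_E(2|I|)\lesssim t$.
\end{proof}

\subsection{A counterexample}

Some homogeneity is needed for \eqref{drude}, even at the level of exponents.

\begin{proposition}\label{counter}
There is a bounded ergodic potential for which $m_0(t)\gtrsim t^2/\log t$ as $t\to\infty$, while $D(\lambda)\lesssim\lambda^2\log^2\lambda$ as $\lambda\to0$.
\end{proposition}
\begin{proof}
Let $s(x)$ be the stationary sequence made of alternating runs of zeros and ones, with independent lengths whose common law has tail $\asymp1/(n\log^2n)$. Each of the events that $s\equiv0$ or $s\equiv1$ on $[-n,n]$ has probability $\asymp1/\log n$. Let $\xi(x)$ be independent uniform variables in $[0,1]$, independent of $s$. The potential $s(x)\xi(x)$ is ergodic. For the potential $\xi$ alone, $m_0$ is bounded \cite{KuS}.

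The Taylor polynomial of degree $N$ of $t\mapsto e^{-itH}\delta_0$ is supported in $[-N,N]$ and depends only on the potential there. For $t\le N/10$, the remainder $R$ satisfies $\norm{XR}\le C$. The free evolution has second moment $2t^2$, and the lower bound on $m_0$ follows.

Let $N=\lceil\gamma^{-2}\rceil$. Let $\varphi(x+1)-\varphi(x)$ be the indicator of the event that $s\equiv1$ on $[x-2N,x+2N]$, divided by its probability $p\asymp1/\log N$. We may use $\varphi$ in \eqref{var}. Indeed, that functional is continuous in the $L^2$ norm of the increments, and coboundaries of bounded functions are dense among functions of mean zero.

We have $|\varphi(x)-\varphi(0)|\le|x|/p$. If this difference is nonzero for some $|x|\le N$, then the potential equals $\xi$ on $[-N,N]$. So the expectation in \eqref{var} is $\lesssim p^{-2}$ for $t\le N/10$, and $\lesssim p^{-2}t^2$ for all $t$. Hence $D_*(\gamma)\lesssim\gamma p^{-2}$, and Theorem \ref{compare} applies.
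\end{proof}

\section{The almost Mathieu operator}

In this section $T\theta=\theta+\alpha$ on $\R/\Z$, with $\alpha$ irrational, and $u(\theta)=2g\cos2\pi\theta$. By Proposition \ref{formula}, $D$ is positive and real analytic in $(g,\lambda)$.

\subsection{The regimes $|g|<1$ and $|g|>1$}

\begin{theorem}\label{noncrit}
If $|g|<1$, then $\lambda^2D(\lambda)$ has a finite positive limit as $\lambda\to0$. If $|g|>1$ and $\alpha$ is Diophantine, the same is true of $\lambda^{-2}D(\lambda)$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{vanhove}. In the second case, $\E\sup_t|e^{-itH}(x,0)|\le Ce^{-c|x|}$ by \cite{JK}, so $m_0$ is bounded.

In the first case, the set $\{E:L(E)=0\}$ has positive measure \cite{Last}. Consider the Weyl functions $m_+=-\psi_+(1)/\psi_+(0)$ and $m_-=-\psi_-(0)/\psi_-(1)$. By Kotani's theorem \cite{Sim}, for almost every $E$ in that set and almost every $\theta$, they have finite boundary values with positive imaginary parts. Green's identity gives
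\[
\tau(0,0)^2=\frac{\im m_+\im m_-}{|1-m_+m_-|^2}.
\]
By Fatou's lemma, $\int\E\,\tau(0,0)^2\,dE\gtrsim1$ as $\eta\to0$. By \eqref{moments} and Plancherel's theorem, the Abel mean of the first absolute moment at time $1/2\eta$ is then $\gtrsim1/\eta$. The Cauchy--Schwarz inequality gives $M(t)\gtrsim t^2$, so $\lim m_0(t)/t^2>0$.
\end{proof}

\subsection{Two lemmas on the critical operator}

From now on $g=1$; a shift of $\theta$ covers $g=-1$. We assume that, for some $\sigma\in[0,1]$,
\begin{equation}\label{dioph}
\dist(k\alpha,\Z)\ge c\,k^{-1-\sigma},\qquad k\ge1.
\end{equation}
Bounded type corresponds to $\sigma=0$, and almost every $\alpha$ satisfies \eqref{dioph} for every $\sigma>0$. Put $n^+=3\lceil C_0n^{1+\sigma}\rceil$, where $C_0$ is a large constant.

Let $\mathcal J$ be the Jacobi matrix on $\ell^2(\Z_{\ge0})$ with zero diagonal and off-diagonal entries $b_j=2|\sin\pi j\alpha|$, $j\ge1$. Let $\nu$ be its spectral measure at $\delta_0$. The orthonormal polynomials of $\nu$ satisfy $p_0=1$ and $b_{j+1}p_{j+1}+b_jp_{j-1}=zp_j$, with $b_0=0$. Put
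\[
Z_n(z)=\sum_{j=0}^n|p_j(z)|^2.
\]

\begin{remark}
The matrix $\mathcal J$ is one half of the operator in the chiral gauge; see \cite{BJK}. The identity $\nu(\R)=1$ will play the role that the sum rule of Last and Wilkinson \cite{LW} has for rational $\alpha$. The formal solutions in the next proof are the Bloch solutions at $i\infty$ of Harper's equation; compare \cite{BF}.
\end{remark}

\begin{lemma}\label{poly}
For all $z\in\C$ and $n\ge2$:
\begin{enumerate}
\item $\Delta_{z,\theta}(I)\ge\frac12\Delta_z(n)$ for all $\theta$, whenever $|I|\ge n^+$.
\item $nZ_n(z)\lesssim\Delta_z(n^+)$, and $\inf_\theta\Delta_{z,\theta}([1,n])\lesssim n^{1+\sigma}Z_{2n}(z)$.
\end{enumerate}
Moreover, $\nu(\Sigma)=1$.
\end{lemma}
\begin{proof}
(1) The vector $(S_z(x,y))_{1\le x<y\le n}$ is a trigonometric polynomial in $\theta$ of degree at most $n$. By Bernstein's inequality, its norm is at least $\frac12\Delta_z(n)$ on an arc of length $1/(2\pi n)$. By (A1) of the appendix, $I$ contains an interval of $n$ points whose phase lies in that arc.

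(2) Let $q=e^{2\pi i\alpha}$ and $\zeta=e^{2\pi i\theta}$, and work with formal Laurent series in $\zeta$. Consider
\[
\phi(x)=(-\zeta)^xq^{x(x+1)/2}f(q^x\zeta),\qquad f(\zeta)=\sum_{j\ge0}c_j\zeta^j,\quad c_0=1.
\]
Substitution shows that $H\phi=z\phi$ exactly when
\[
(1-q^j)c_{j-1}+(1-q^{-j-1})c_{j+1}=zc_j,\qquad j\ge0.
\]
Since $|1-q^j|=b_j$, the solution is $c_j=p_j(z)\prod_{i=1}^j(1-q^i)/b_i$. Thus $|c_j|=|p_j(z)|$. Replacing $q,x$ by $q^{-1},-x$, we find a second solution
\[
\tilde\phi(x)=(-\zeta)^{-x}q^{-x(x-1)/2}\tilde f(q^x\zeta),\qquad\tilde c_0=1,\quad|\tilde c_j|=|p_j(z)|.
\]
The Wronskian $\phi(x)\tilde\phi(x+1)-\phi(x+1)\tilde\phi(x)$ equals $-\zeta^{-1}F(q^x\zeta)$, where
\[
F(\zeta)=f(\zeta)\tilde f(q\zeta)-q\zeta^2f(q\zeta)\tilde f(\zeta).
\]
It does not depend on $x$, and $q$ is not a root of unity, so $F=1$. Therefore
\[
(-1)^{y+1}S_z(0,y)=\zeta^{1-y}q^{-y(y-1)/2}f(\zeta)\tilde f(q^y\zeta)-\zeta^{1+y}q^{y(y+1)/2}\tilde f(\zeta)f(q^y\zeta).
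\]
For $y\ge1$, the left side contains only the powers $\zeta^{1-y},\dots,\zeta^{y-1}$. The second term on the right contains none of them. Parseval's identity gives
\begin{equation}\label{parseval}
\E|S_z(0,y)|^2=\sum_{k=0}^{2y-2}\Bigl|\sum_{j=0}^kc_{k-j}\tilde c_j\,q^{jy}\Bigr|^2.
\end{equation}

We sum over $y$ by the large sieve (A2), noting that the points $j\alpha$, $0\le j\le2n$, are separated by $c\,n^{-1-\sigma}$. Summing over $1\le y\le n$, we get
\[
\E\,\Delta_{z,\theta}([1,n])^2\le n\sum_{y=1}^n\E|S_z(0,y)|^2\lesssim n^{2+\sigma}Z_{2n}(z)^2.
\]
Next, let $N=n^+/3$. Sum over $N<y\le2N$, keeping only the terms $k\le2n$ in \eqref{parseval}. If $C_0$ is large, this gives
\[
\E\,\Delta_{z,\theta}([1,3N])^2\ge N\sum_{y=N+1}^{2N}\E|S_z(0,y)|^2\ge\tfrac12N^2Z_n(z)^2,
\]
and (2) follows.

Finally, if $E\in\R\setminus\Sigma$, then $L(E)>0$ and $\Delta_E(n)$ grows exponentially. By (1) and (2), $Z_n(E)$ is not polynomially bounded. But $\int Z_n\,d\nu=n+1$, so $\sum n^{-3}Z_n$ is finite $\nu$-almost everywhere.
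\end{proof}

We write $a\preceq b$ if $a\le C\eta^{-C'\sigma}b$, where $C'$ is absolute and $C$ may depend on $\alpha$ and $\sigma$. For $\sigma=0$ this just means $a\lesssim b$. Note that $n^+\preceq n$ whenever $n\preceq\eta^{-2}$.

The next lemma combines Aubry duality with an uncertainty principle; for a related use of duality, see \cite{BGS}. Put $\bar\tau(k)=\sup_\theta\tau(0,k)$.

\begin{lemma}\label{dual}
Let $E\in\Sigma$, let $\eta$ be small, and put $z=E+i\eta$ and $n=n(E,\eta)$.
\begin{enumerate}
\item $\displaystyle\frac1n\preceq\int\frac{\eta^2\,d\mu(x)}{(x-E)^2+\eta^2}\lesssim\frac1n$.
\item There is $\Lambda\preceq1$, independent of $E$, such that $\bar\tau(\lceil n/\Lambda\rceil)\succeq1$ and $\eta^2\cE_z(X)\succeq n$ whenever $n\ge\Lambda$.
\item If $\sigma=0$, then $L(z)\lesssim1/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\eta G_z$, so that $\norm A=1$. The $C^*$-algebra generated by unitaries with $\mathsf{UV}=e^{2\pi i\alpha}\mathsf{VU}$ is simple. So its representations by the shift and by $e^{2\pi i(\theta+X\alpha)}$ are isometric. They send $\mathsf U+\mathsf U^*+\mathsf V+\mathsf V^*$ to $H_\theta$. The automorphism $\mathsf U\mapsto\mathsf V$, $\mathsf V\mapsto\mathsf U^*$ fixes this element and exchanges the rotations of $\mathsf U$ with those of $\mathsf V$. Hence
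\begin{equation}\label{aubry}
\norm{\partial_\theta^jA}=(2\pi)^j\norm{[X,\cdot]^jA},\qquad j\ge1,
\end{equation}
and both sides are independent of $\theta$. Put $r=\norm{[X,A]}$.

By Lemma \ref{poly}(1), Lemma \ref{blocks}(1) applies with $\delta=1/4$ and $\ell=(n+1)^+\preceq n$. Thus
\begin{equation}\label{decay}
\bar\tau(k)\le Ce^{-ck/\ell}.
\end{equation}
Cut $\Z$ into blocks of $m$ points. Write $X$ as a function which is constant on blocks, plus a function bounded by $m$. Estimating each block diagonal of $A$ separately, we get
\begin{equation}\label{range}
r\le2m+2m\sum_{j\ge1}j\,\bar\tau((j-1)m).
\end{equation}
The choice $m=\ell$ gives $r\preceq n$.

(1) The integral equals $\eta\,\E\im G(0,0)=\E\norm{A\delta_0}^2$. Let $|I|=n$. The matrix $1_IG1_I$ is the sum of a matrix of rank one and a strictly triangular matrix with entries $\pm S_z(x,y)$. By Lemma \ref{perturb}, the latter has norm at most $2/\eta$. So $|\tr1_IG1_I|\le3/\eta$, which gives the upper bound.

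For the lower bound, fix a phase and a unit vector $\psi$ with $\norm{A\psi}\ge0.9$. Take a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and put $\chi_y=N^{-1/2}\chi((X-y)/N)$ for $y\in\R$. Then $\int\chi_y^2\,dy=1$. Since $\norm{[A,e^{ikX}]}\le|k|r$, Plancherel's theorem gives
\[
\int\norm{[A,\chi_y]\psi}^2\,dy\lesssim(r/N)^2.
\]
With $N=C(1+r)$, some $\psi'=\chi_y\psi\ne0$ therefore satisfies $\norm{A\psi'}\ge0.8\norm{\psi'}$. By \eqref{aubry}, $\norm{A\psi'}\ge\frac12\norm{\psi'}$ on an arc of phases of length $c/(1+r)$. By (A1) and covariance, $\norm{A1_I}\ge\frac12$ for all $\theta$ once $|I|\ge C(1+r)^{1+\sigma}$. Averaging the squared Hilbert--Schmidt norm gives
\[
\E\norm{A\delta_0}^2\gtrsim(1+r)^{-1-\sigma}\succeq1/n.
\]
Comparing with the upper bound, we also find $1+r\ge n/\Lambda_0$, with $1\le\Lambda_0\preceq1$.

(2) Let $\Lambda=20\Lambda_0$ and $m=\lceil n/\Lambda\rceil$. If $n\ge\Lambda$, then $1+4m\le n/(2\Lambda_0)$. For $k\ge m$ we have $\bar\tau(k)\le\bar\tau(m)^{1/2}\bar\tau(k)^{1/2}$. So \eqref{decay} and \eqref{range} give
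\[
n/\Lambda_0\le1+4m+C\bar\tau(m)^{1/2}\ell^2/m,
\]
whence $\bar\tau(m)\succeq1$.

Let this supremum be attained at $\theta_0$, and put $m'=\lfloor m/2\rfloor$. By monotonicity and covariance, $\tau(0,m')\ge\bar\tau(m)$ at each of the phases $\theta_j=\theta_0+j\alpha$, $0\le j\le m'$. These phases are separated by a distance $\succeq1/n$. By \eqref{aubry}, $\tau(0,m')$ is Lipschitz in $\theta$ with constant $2\pi r\preceq n$. Hence $\E\,\tau(0,m')^2\succeq1$, and \eqref{moments} gives $\eta^2\cE_z(X)\succeq n$.

(3) Now $n\ge\Lambda$ for small $\eta$, and $m'\asymp\ell\asymp n$. By \eqref{decay}, $e^{ikX}Ae^{-ikX}$ is analytic and bounded by $C$ for $|\im k|<c/n$. By Cauchy's estimates and \eqref{aubry}, the same is true of $\theta\mapsto A$ in a strip $|\im\theta|<c/n$. Choose unit vectors supported in $(-\infty,0]$ and $(m',\infty)$ whose matrix element realizes $\tau(0,m')\gtrsim1$ at $\theta_j$. Map the strip conformally onto the disc, sending $\theta_j$ to $0$ and the real line to $(-1,1)$. Applying (A3) to that matrix element gives, for any fixed $C_1$,
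\[
\int_{|\theta-\theta_j|\le C_1/n}\log\frac1{\tau(0,m')}\,d\theta\lesssim\frac1n.
\]
By (A1), these arcs cover the circle if $C_1$ is large. Since $\tau\le1$, summing over $j$ and using \eqref{lyap} gives $m'L(z)\le-\E\log\tau(0,m')\lesssim1$.
\end{proof}

\subsection{The regime $|g|=1$}

\begin{theorem}\label{bounded}
Let $|g|=1$ and let $\alpha$ be of bounded type. Then (H3) holds, and so does \eqref{drude}. Moreover, there are constants $c,C>0$ such that
\[
c\le D(\lambda)\le C,\qquad0<\lambda\le1.
\]
\end{theorem}
\begin{proof}
Take $\sigma=0$ and $E\in\Sigma$. The integral in Lemma \ref{dual}(1) is $\eta\,\partial_\eta L(E+i\eta)$. For small $\eta$ and any $R>1$, parts (1) and (3) of that lemma give
\[
\frac1{n(E,\eta)}\gtrsim L(E+i\eta)\gtrsim\int_{\eta/R}^\eta\frac{d\eta'}{\eta'\,n(E,\eta')}\ge\frac{\log R}{n(E,\eta/R)}.
\]
So $n(E,\eta/R)\ge2n(E,\eta)$ for a suitable constant $R$. Taking $\eta=1/(2\Delta_E(k))$, we get $\Delta_E(2k)\le R\Delta_E(k)$ for large $k$, uniformly in $E$. Together with Lemma \ref{poly}(1), this proves (H3). By Theorem \ref{doubling} and the continuity of $D$, it remains to show that, for small $\eta$,
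\begin{equation}\label{sumrule}
\int_{\Sigma_\eta}\frac{dE}{L(E+i\eta)}\asymp1.
\end{equation}
Let $n=n(E,\eta)$. By (H3) and Lemma \ref{poly}(2),
\begin{equation}\label{ZDelta}
\Delta_E(n)\asymp1/\eta,\qquad Z_N(E)\asymp\Delta_E(N)/N\quad(N\ge4).
\end{equation}

\emph{Lower bound.} Choose $N\asymp n$ with $N^+\le n$. For complex $z$ with $|z-E|\le\eta$, Lemmas \ref{perturb} and \ref{poly}(2) give $Z_N(z)\lesssim1/(\eta n)\lesssim Z_N(E)$. Hence the polynomial
\[
h(z)=Z_N(E)^{-1}\sum_{j\le N}p_j(E)p_j(z)
\]
is bounded by $C$ on that disc. As $h(E)=1$, we have $|h|\ge1/2$ on $[E-c\eta,E+c\eta]$. Since $\int|h|^2d\nu=1/Z_N(E)$,
\[
\nu([E-c\eta,E+c\eta])\lesssim\eta n\asymp\eta/L(E+i\eta).
\]
Sum over a maximal $c\eta$-separated subset of $\Sigma$. The lower bound in \eqref{sumrule} follows from $\nu(\Sigma)=1$ and Harnack's inequality.

\emph{Upper bound.} Let $z=E+i\eta$ and $\ell=\lfloor n/3\rfloor$. Let $I$ be a union of consecutive intervals $I_1,\dots,I_k$ of $\ell$ points. Lemma \ref{blocks}(1) applies with $\delta\asymp1$, and gives
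\[
w_-(I_1)w_+(I_k)\lesssim\eta^{-2}e^{-ck},\qquad w_-(I_j)w_+(I_j)\gtrsim\eta^{-2}.
\]
Hence $w_+(I_1)w_-(I_k)\gtrsim\eta^{-2}e^{ck}$. Since $|S_z(x,y)|=|\psi_+(x)\psi_-(y)-\psi_-(x)\psi_+(y)|$, it follows that $\Delta_{z,\theta}(I)\gtrsim\eta^{-1}e^{ck/2}$ for large $k$ and all $\theta$. With $N=2k\ell$, Lemma \ref{poly}(2), \eqref{ZDelta} and (H3) now give
\[
Z_N(z)\gtrsim\frac{e^{ck/2}}{k\eta n},\qquad Z_N(E)\lesssim\frac{k^C}{\eta n}.
\]
Fix a constant $k$ so large that $Z_N(z)\ge4Z_N(E)$.

The vector $\xi=(\mathcal J-z)^{-1}\delta_0$ solves the recurrence for $j\ge1$, and $b_1(\xi_0p_1(z)-\xi_1)=-1$. By variation of constants,
\[
p_m(E)-p_m(z)=(z-E)\sum_{j<m}\bigl(\xi_jp_m(z)-\xi_mp_j(z)\bigr)p_j(E).
\]
Taking norms in $\ell^2([0,N])$, we obtain
\[
\tfrac12Z_N(z)^{1/2}\le Z_N(z)^{1/2}-Z_N(E)^{1/2}\le\eta\norm\xi\,Z_N(z)^{1/2}Z_N(E)^{1/2}.
\]
Therefore
\[
\int\frac{\eta\,d\nu(x)}{(x-E)^2+\eta^2}=\eta\norm\xi^2\ge\frac1{4\eta Z_N(E)}\gtrsim n\asymp\frac1{L(E+i\eta)}.
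\]
By Harnack's inequality, the comparison of the two ends extends to $E\in\Sigma_\eta$. The left side has integral $\pi$ over $E\in\R$, and \eqref{sumrule} is proved.
\end{proof}

When the partial quotients are unbounded, we replace (H3) by a weaker property, which holds for most energies with respect to $\nu$.

\begin{theorem}\label{typical}
Let $|g|=1$. For almost every $\alpha$, we have $\log D(\lambda)/\log\lambda\to0$ as $\lambda\to0$.
\end{theorem}
\begin{proof}
Li and You \cite{LY} proved that $m_0(t)=t^{1+o(1)}$ for almost every $\alpha$. Take such an $\alpha$ which also satisfies \eqref{dioph} for every $\sigma>0$. Theorem \ref{compare} gives $D(\lambda)\le\lambda^{-o(1)}$.

For the lower bound, fix $\delta\in(0,1/2)$, then a sufficiently small $\sigma>0$, and let $\eta\to0$. Put $\eta_1=\eta^{1-\delta}$. For $E\in\Sigma$, write $n(E)=n(E,\eta)$ and $n_1(E)=n(E,\eta_1)$. Call $E$ \emph{good} if
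\[
\lfloor n(E)/3\rfloor\ge(n_1(E)+1)^+,
\]
and \emph{bad} otherwise. A bad energy has $n(E)\preceq n_1(E)$. For a good energy, Lemma \ref{poly}(1) gives $\eta\Delta_{E,\theta}(I)\ge\eta^\delta/4$ when $|I|=\lfloor n(E)/3\rfloor$. So, by Lemma \ref{blocks}(2),
\begin{equation}\label{good}
\eta^2\inf_\varphi\cE_{E+i\eta}(\varphi)\gtrsim\eta^{4\delta}n(E).
\end{equation}
Partition $\Sigma$ into $O(\log(1/\eta))$ sets $F$, each consisting of the good, or of the bad, energies with $m\le n(E)<2m$ for some dyadic $m$. Let $\#F$ be the largest size of an $\eta/2$-separated subset of $F$.

We first claim that
\begin{equation}\label{mass}
\nu(F)\preceq\eta m\,\#F.
\end{equation}
Let $N=2(2m)^+$. For $E\in F$ we have $\eta\Delta_E(2m)>1/2$, so Lemma \ref{poly} gives $Z_N(E)\succeq1/(\eta m)$. It is therefore enough to show that $\int_{|x-E|\le\eta/2}Z_N\,d\nu\preceq1$ for each $E\in F$.

If $|z-E|\le\eta$, Lemma \ref{perturb} gives $\Delta_z(m)\le2/\eta$. So transfer matrices across at most $m-2$ sites have norm at most $4/\eta$. Multiplying them and using Lemma \ref{poly}(2), we get $Z_N(z)\le4^R$ on this disc, with an integer $R\preceq1$. Consider the vector polynomial $p=(p_0,\dots,p_N)$. Let $\Pi_R$ be the projection onto the span of its first $R+1$ Taylor coefficients at $E$. By Cauchy's estimates, $\norm{(1-\Pi_R)p(x)}\le1$ for $|x-E|\le\eta/2$. By orthonormality, $\int\norm{\Pi_Rp}^2d\nu\le R+1$. The integral is thus at most $R+2$, which proves \eqref{mass}.

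Next, suppose that $F$ is bad. We claim that
\begin{equation}\label{count}
\#F\preceq1/(\eta_1m).
\end{equation}
Let $F_1$ be a maximal $\eta_1$-separated subset of $F$. If $n_1(E)<\Lambda$ for some $E\in F_1$, then $m\preceq1$, and trivially $|F_1|\preceq1/(\eta_1m)$. Otherwise Lemma \ref{dual}(2), \eqref{local} and \eqref{planch} give the same bound, because
\[
|F_1|\,\eta_1m\preceq\eta_1^2\int\cE_{E+i\eta_1}(X)\,dE\asymp\eta_1M(1/2\eta_1)\preceq1.
\]
Now let $E\in F_1$, and let $E_1,\dots,E_k\in F$ be $\eta/2$-separated and within $\eta_1$ of $E$. For all real $x$,
\[
\sum_{i=1}^k\frac{\eta^2}{(x-E_i)^2+\eta^2}\lesssim\frac{\eta_1^2}{(x-E)^2+\eta_1^2}.
\]
Integrating against $\mu$ and using Lemma \ref{dual}(1), we find $k/m\preceq1/n_1(E)\preceq1/m$. So $k\preceq1$, and \eqref{count} follows.

By \eqref{mass} and \eqref{count}, the bad energies have $\nu$-measure $\preceq\eta^\delta$. This tends to zero if $\sigma$ is small compared with $\delta$. Since $\nu(\Sigma)=1$, some good set $F$ has $\eta m\,\#F\succeq1$. Then \eqref{planch}, \eqref{local} and \eqref{good} give
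\[
D_*(2\eta)\gtrsim\eta^{4\delta}\,\eta m\,\#F\succeq\eta^{4\delta}.
\]
As $\delta$ and $\sigma$ are arbitrarily small, Theorem \ref{compare} completes the proof.
\end{proof}

\begin{remark}
We do not know whether $D(\lambda)$ converges as $\lambda\to0$ in Theorem \ref{bounded}, even for the golden mean.
\end{remark}

\appendix
\section{Three standard estimates}

We record here the classical facts used in the last section.

\hypothesis{A1}{\emph{Recurrence.} Under \eqref{dioph}, any $Cn^{1+\sigma}$ consecutive points of an orbit of the rotation meet every arc of length $1/n$. Indeed, let $q_j$ be the first denominator of $\alpha$ which exceeds $3n$. Any $q_j$ consecutive points leave gaps of length at most $3/q_j$, and $q_j\le1/\dist(q_{j-1}\alpha,\Z)\lesssim n^{1+\sigma}$.}

\hypothesis{A2}{\emph{The large sieve} \cite{MV}. If the points $x_j\in\R/\Z$ are $\delta$-separated and $Y$ is an interval of integers, then
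\[
\Bigl|\sum_{y\in Y}\Bigl|\sum_j\beta_je^{2\pi ix_jy}\Bigr|^2-|Y|\sum_j|\beta_j|^2\Bigr|\le\delta^{-1}\sum_j|\beta_j|^2.
\]}

\hypothesis{A3}{\emph{Logarithmic means.} If $F$ is holomorphic in the unit disc, $|F|\le1$ and $0<a<1$, then
\[
\int_{-a}^a\log\frac1{|F(x)|}\,dx\le C_a\log\frac1{|F(0)|}.
\]
For a function without zeros this is Harnack's inequality, and for a Blaschke factor it is a direct estimate. The general case follows by factorization.}

\end{document}
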